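# The Aufbau principle and Hund's rules for highly charged ions with many electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesecke and Goddard determined the ground states of the atomic Schrödinger equation at large nuclear charge $Z$ for $N\le10$ electrons. We treat all sufficiently large $N$, uniformly in $Z\ge N^6$. Every ground state lies in the hydrogenic Aufbau configuration, up to an error that tends to zero with $1/N$. We determine the exact spin, angular momentum and degeneracy for infinitely many open-shell sequences, including all 32 columns of the $s,p,d,f$ blocks. Hund's rules hold in those columns, but we prove that they give the wrong ground state for a set of $N$ of density one.

## 1. Results

Let
$$H_{N,Z}=\sum_{i=1}^N\Big(-\tfrac12\Delta_i-\frac Z{|x_i|}\Big)+V,\qquad V=\sum_{i<j}\frac1{|x_i-x_j|},$$
act on $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$. For $Z\ge N$, Zhislin's theorem gives a finite-dimensional ground eigenspace. After a dilation, $Z^{-2}H_{N,Z}$ becomes $H_0+Z^{-1}V$, where $H_0=\sum_i h_i$ and $h=-\frac12\Delta-|x|^{-1}$. We use these coordinates throughout, and write $P_{\rm gs}$ for the projection onto the ground eigenspace.

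A *term* is an irreducible subspace for spatial and spin rotations. It has quantum numbers $(L,S)$ and dimension $(2L+1)(2S+1)$.

### Previous work

Friesecke and Goddard [1] found $L$, $S$, the degeneracy and the limiting ground states for $N\le 10$ and $Z\to\infty$, by diagonalizing the first-order perturbation matrix. In all ten cases the ground state obeys Hund's rules and is dominated by the Aufbau configuration. They give no threshold for $Z$.

To my knowledge this remains the best rigorous result, apart from complete hydrogenic shells, where the unperturbed ground state is simple. Three related lines of work concern different questions.

- The $1/Z$ expansion has long been used numerically [2].
- Morgan and Kutzelnigg [3] observed that Hund's second rule can fail within a prescribed configuration of high angular momentum.
- Bjerg, Fournais, Hearnshaw and Solovej [4] found the leading-order angular momentum occupation numbers of large neutral atoms, and showed that they deviate from Madelung's rule.

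### Statement

Put $N_n=\sum_{m\le n}2m^2$. Every $N\geq1$ can be written uniquely as
$$N=N_{n-1}+2\ell^2+q,\qquad 0\le\ell<n,\qquad 1\le q\le 2d,\qquad d:=2\ell+1 .$$
We call $n\asymp N^{1/3}$ the *row* and $2\ell^2+q$ the *column*.

The *Aufbau configuration* is spanned by the Slater determinants of hydrogen orbitals in which the shells $m<n$ and the subshells $(n,j)$ with $j<\ell$ are full, and $q$ electrons occupy $(n,\ell)$. Let $\Pi$ be the projection onto it. Hund's rules (maximize $S$, then $L$) predict
$$S_H=\tfrac12q_*,\qquad L_H=\tfrac12q_*(d-q_*),\qquad q_*=\min(q,2d-q).$$

Up to a scalar, exactly one vector $\Phi_H\in\operatorname{Ran}\Pi$ has $(L_3,S_3)=(L_H,S_H)$. It is the determinant that fills the magnetic numbers $\ell,\ell-1,\dots$ first with spin up and then with spin down. It generates a term that occurs only once in $\operatorname{Ran}\Pi$. Let $\Pi_H$ be the projection onto this term, and put
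$$\alpha_N=N^{-1/6}(\log N)^4 .$$

**Theorem.** *There are absolute constants $N_*$ and $C$ such that the following hold for all $N\ge N_*$ and all $Z\ge N^6$.*

**(a) Aufbau principle.** *Every normalized ground state satisfies $\|(1-\Pi)\Psi\|^2\le C\alpha_N$ and has parity $(-1)^{q\ell}$.*

**(b) Exact ground terms.** *Suppose that $\ell\le3$, or that $q\in\{1,2d-1,2d\}$. Then the ground eigenspace is a single term with quantum numbers $(L_H,S_H)$. Its dimension is exactly $(2L_H+1)(2S_H+1)$, and $\|P_{\rm gs}-\Pi_H\|^2\le C\alpha_N$.*

**(c) Hund's rules almost always fail.** *If some ground state has quantum numbers $(L_H,S_H)$, then*
$$\operatorname{dist}\big(q,\tfrac d2\mathbb Z\big)\le CN^{1/4}(\log N)^2 .$$
*Only $O(M^{11/12}\log^2M)$ of the integers $N\le M$ satisfy this condition.*

**(d) An explicit family of counterexamples.** *In column 52, where $\ell=5$ and $q=2$, the ground eigenspace is a single term with $(L,S)=(7,1)$ and dimension 45. Hund's rules predict $(9,1)$.*

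Part (b) determines $3n+20$ sequences in each sufficiently high row $n$. The first 32 are the same in all these rows:

| columns | ground terms |
|---|---|
| 1–2 | $^2S,\ ^1S$ |
| 3–8 | $^2P^o,\ ^3P,\ ^4S^o,\ ^3P,\ ^2P^o,\ ^1S$ |
| 9–18 | $^2D,\ ^3F,\ ^4F,\ ^5D,\ ^6S,\ ^5D,\ ^4F,\ ^3F,\ ^2D,\ ^1S$ |
| 19–32 | $^2F^o,\ ^3H,\ ^4I^o,\ ^5I,\ ^6H^o,\ ^7F,\ ^8S^o,\ ^7F,\ ^6H^o,\ ^5I,\ ^4I^o,\ ^3H,\ ^2F^o,\ ^1S$ |

We do not compute $N_*$, so the theorem says nothing about $10<N<N_*$. The exponents are not optimized.

The perturbation matrix now has dimension up to $\binom{2n^2}{n^2}$, and we do not diagonalize it. We show that the core separates the subshells (§3) and that density fluctuations in the outer shell are weak (§4). These facts give an operator inequality (§5), from which the theorem follows (§§6–7).

Below, $c,C>0$ are absolute constants and $n$ is sufficiently large.

## 2. Radial functions

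Let $P_n$ be the projection onto the $n$th eigenspace $\mathfrak h_n=\bigoplus_{j<n}\mathfrak h_{nj}$ of $h$ in $L^2(\mathbb R^3)$. By Schur's lemma, a rotation-invariant operator on $\mathfrak h_n$ is a scalar on each $\mathfrak h_{nj}$. In any normalized state of $\mathfrak h_n$, with $p=-i\nabla$,
$$\langle p^2\rangle=\langle r^{-1}\rangle=n^{-2},\qquad\langle r\rangle\le\tfrac32n^2. \tag{1}$$

For integers $0\le a\le b$, put $f_{a,b}(x)=\sqrt{a!/b!}\,x^{(b-a)/2}e^{-x/2}L_a^{b-a}(x)$. The radial functions, normalized in $L^2(dr)$, are
$$u_{nj}(r)=n^{-1}\sqrt x\,f_{a,b}(x),\qquad x=2r/n,\quad a=n-j-1,\quad b=n+j .$$
Let $\mu_{nj}$ be the law of $t=r/n^2$ under the probability measure $n^2r^{-1}u_{nj}^2\,dr=f_{a,b}^2\,dx$.

We use two classical identities, the multiplication formula and Howell's formula ([5, 18.18.12], [6, 8.976]). With $\alpha=b-a$, they read
$$L_a^\alpha(\lambda y)=\sum_{i=0}^a\binom bi\lambda^{a-i}(1-\lambda)^iL^\alpha_{a-i}(y),$$
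$$L_a^\alpha(x)^2=\frac{b!}{4^aa!}\sum_{i=0}^a\binom{2a-2i}{a-i}\frac{(2i)!}{i!\,(i+\alpha)!}L_{2i}^{2\alpha}(2x).$$
Square each identity and use orthogonality, taking $\lambda=1/(1+s)$ in the first. With $c_i=4^{-i}\binom{2i}i$, this gives
$$\Lambda_{a,b}(s):=\int_0^\infty e^{-sx}f_{a,b}^2\,dx=(1+s)^{-a-b-1}\sum_i\binom ai\binom bi s^{2i}, \tag{2}$$
$$\int_0^\infty f_{a,b}^4\,dx=\frac12\sum_{i=0}^ac_i^2c_{a-i}c_{b-i}. \tag{3}$$

**Lemma 1.** (i) *For fixed $j$, $\mu_{nj}$ converges weakly to $dt/(\pi\sqrt{t(2-t)})$ on $(0,2)$.*

(ii) *The numbers $M_j=\int u_{nj}^4\,dr$ satisfy $M_j\le Cn^{-3/2}(n-j)^{-1/2}\log(n-j+1)$.*

*Proof.* (i) By (2), $\Lambda_{a,b}(s/2n)\to e^{-s}\sum_i(s/2)^{2i}/i!^2$. This is the Laplace transform of the stated law.

(ii) Insert $c_i\le(i+1)^{-1/2}$ and $\frac{b-i+1}{b+1}\ge\frac{a-i+1}{a+1}$ in (3):
$$\|f_{a,b}\|_4^4\le\sqrt{\frac{a+1}{b+1}}\sum_{i=0}^a\frac1{(i+1)(a-i+1)}\le\frac{C\log(a+2)}{\sqrt{(a+1)(b+1)}}.$$
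By Hölder's inequality, $M_j\le n^{-3}\|xf_{a,b}\|_4^2\|f_{a,b}\|_4^2$. The three-term recurrence writes $xf_{a,b}$ as a combination of $f_{a,b}$ and $f_{a\pm1,b\pm1}$, with coefficients of modulus at most $2n$. The claim follows. ∎

## 3. The core separates the subshells

Let $\gamma_n=\sum_{m<n}P_m$, and let $\rho_n(x)=2\gamma_n(x,x)$ be the core density. For normalized $\varphi\in\mathfrak h_{nj}$ and radial $\rho$, put
$$J_j[\rho]=\langle\varphi,(\rho*|x|^{-1})\varphi\rangle,\qquad K_j^{\rm core}=\iint\frac{\overline{\varphi(x)}\gamma_n(x,y)\varphi(y)}{|x-y|}\,dx\,dy .$$
The interaction energy of this orbital with the core is $\varepsilon_j=J_j[\rho_n]-K_j^{\rm core}$.

**Proposition 2.** *For large $n$ and all $1\le j<n$, we have $\varepsilon_j-\varepsilon_{j-1}\ge cj/n$.*

The proof uses three lemmas. The first is a quantitative, first-order form of the level-ordering theorem of Baumgartner, Grosse and Martin [7].

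**Lemma 3.** *For $1\le j<n$ there is a probability measure $\nu_{nj}$ on $(0,\infty)$ such that, for continuous, exponentially decaying, radial $\rho$,*
$$J_j[\rho]-J_{j-1}[\rho]=2\pi jn^2\int t\,\rho(n^2t)\,\nu_{nj}(dt).$$
*If $n\to\infty$ and $j/n\to\lambda$, then $\nu_{nj}$ converges weakly to the semicircle law with centre $1$ and radius $w=\sqrt{1-\lambda^2}$. For $w=0$ this means the point mass at $1$.*

*Proof.* Subshell $j-1$ has indices $(a+1,b-1)$. Since $b-a-1=2j$, for $i\ge1$ we have
$$\binom{a+1}i\binom{b-1}i-\binom ai\binom bi=\frac{2j}i\binom a{i-1}\binom{b-1}{i-1}.$$
Thus $\Lambda_{a+1,b-1}-\Lambda_{a,b}=2js^2\,\Xi$, where
$$\Xi(s)=(1+s)^{-2n}\sum_i\binom ai\binom{b-1}i\frac{s^{2i}}{i+1}.$$
This rational function is $O(s^{-2j-2})$ at infinity. It is therefore the Laplace transform of a function $\zeta(x)=e^{-x}\times$ polynomial with $\zeta(0)=\zeta'(0)=0$, and
$$f_{a+1,b-1}^2-f_{a,b}^2=2j\zeta''.$$

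By (2),
$$\Xi(s)=\frac1{1+s}\int_0^1\Lambda_{a,b-1}(\theta s)\Big(\theta+\frac{1-\theta}{1+s}\Big)^{2n-1}2\theta\,d\theta .$$
This is a mixture of products of Laplace transforms of probability measures. Hence $\zeta$ is a probability density. Let $\nu_{nj}$ be the law of $x/2n$ under $\zeta$.

The function $U(r)=r\,(\rho*|x|^{-1})(r)$ satisfies $U''=-4\pi r\rho$, and $J_j[\rho]=n^{-2}\int U(nx/2)f_{a,b}^2\,dx$. Two integrations by parts give the stated formula. Finally,
$$\Xi(s/2n)\to e^{-s}\sum_i\frac{(ws/2)^{2i}}{i!\,(i+1)!},$$
which is the Laplace transform of the semicircle law. ∎

**Lemma 4.** *The density $\rho_n$ is radially decreasing, and for $t>0$,*
$$\liminf_{n\to\infty} n^3\rho_n(n^2t)\ge\frac1{3\pi^2}\Big(\frac2t-1\Big)_+^{3/2}.$$

*Proof.* We first recall a known identity for full shells (cf. [8]). Fix $m$, and write $u_j=u_{mj}$ and $u_m=0$. With suitable signs and $k_j=(j^{-2}-m^{-2})^{1/2}$, the Coulomb ladder relations for $1\le j\le m$ are
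$$u_{j-1}'=\big(\tfrac jr-\tfrac1j\big)u_{j-1}-k_ju_j,\qquad u_j'=-\big(\tfrac jr-\tfrac1j\big)u_j+k_ju_{j-1}.$$
Hence $(u_{j-1}^2+u_j^2)'=2(\frac jr-\frac1j)(u_{j-1}^2-u_j^2)$. Multiplying by $j$ and summing gives $\big(r^{-2}\sum_j(2j+1)u_j^2\big)'=-2u_0^2/r^2$. Therefore
$$P_m(x,x)=\frac1{2\pi}\int_{|x|}^\infty\frac{u_{m0}(r)^2}{r^2}\,dr=\frac1{2\pi m^4}\int_{|x|/m^2}^\infty\frac{\mu_{m0}(ds)}s .$$
This proves monotonicity.

If $|x|=n^2t$ and $m/n\to y>0$, Lemma 1(i) gives $n^4P_m(x,x)\to(2\pi^2y^3)^{-1}(2/t-y^{-2})_+^{1/2}$. By Fatou's lemma, the lower limit in the statement is at least
$$\frac1{\pi^2}\int_0^1y^{-3}(2/t-y^{-2})_+^{1/2}\,dy=\frac1{3\pi^2}(2/t-1)_+^{3/2}.\qquad∎$$

For bounded $j$, the exchange energy has the same order $1/n$ as the gap we want. The constant in the next lemma therefore matters.

**Lemma 5.** *Uniformly in $j$, we have $0\le nK_j^{\rm core}\le1/\pi+o(1)$.*

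*Proof.* Take any sequence of normalized $\varphi=\varphi_n\in\mathfrak h_{n,j(n)}$. By (1), we may pass to a subsequence along which the law of $np$ in the state $\varphi$ converges weakly to a probability measure $\sigma$ with $\int|v|^2\sigma(dv)\le1$.

Put $A=n^2h+\frac12$ and $Y=n\xi\cdot p+\frac12|\xi|^2$. Then $A\varphi=0$ and $\gamma_n=1(A<0)$. The Fourier representation of the Coulomb kernel gives
$$nK_j^{\rm core}=\frac1{2\pi^2}\int_{\mathbb R^3}\frac{s_n(\xi)}{|\xi|^2}\,d\xi,\qquad s_n(\xi)=\|\gamma_ne^{i\xi\cdot x/n}\varphi\|^2=\langle\varphi,1(A+Y<0)\varphi\rangle .$$
Since $\|(A+Y-\frac12|\xi|^2)\varphi\|\le|\xi|$, Chebyshev's inequality gives
$$0\le s_n(\xi)\le\min(1,4|\xi|^{-2}). \tag{4}$$

Fix $\xi$ and put $R=n^{7/4}$. Let $\psi=\chi(x/R)\varphi$, where $0\le\chi\le1$ is smooth, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge2$. By (1),
$$\|\varphi-\psi\|^2\le2R/n^2\to0,\qquad\|A\psi\|\le C(n/R+n^2/R^2)\to0 .$$
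Up to a phase, $e^{isY}$ is a translation by $sn\xi$. For bounded $s$, this translation changes $n^2/|x|$ on $\operatorname{supp}\psi$ by $O(n^3/R^2)=o(1)$. Hence $\|Ae^{isY}\psi\|\to0$ locally uniformly in $s$. Duhamel's formula now gives
$$\|(e^{is(A+Y)}-e^{isY})\varphi\|\to0 .$$

By Lévy's continuity theorem, the spectral measure of $A+Y$ in $\varphi$ converges to the law of $\xi\cdot v+\frac12|\xi|^2$ under $\sigma$. It follows that
$$\limsup s_n(\xi)\le\sigma\{v:|\xi+v|\le|v|\}.$$
Also $\int_{|\xi+v|\le|v|}|\xi|^{-2}d\xi=2\pi|v|$. The bound (4) justifies the reverse Fatou lemma, so
$$\limsup nK_j^{\rm core}\le\frac1\pi\int|v|\,\sigma(dv)\le\frac1\pi .\qquad∎$$

*Proof of Proposition 2.* It suffices to show that $\frac nj(\varepsilon_j-\varepsilon_{j-1})$ has a positive lower limit along every sequence with $n\to\infty$ and $j/n\to\lambda\in[0,1]$.

By monotonicity, the bound of Lemma 4 also holds along any sequence $t_n\to t>0$. Let $\nu$ be the limit law in Lemma 3. Skorokhod's representation and Fatou's lemma give
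$$\liminf\frac nj\big(J_j[\rho_n]-J_{j-1}[\rho_n]\big)\ge\frac2{3\pi}\int t\,(2/t-1)^{3/2}\,\nu(dt)>0. \tag{5}$$

If $\lambda>0$, then $j\to\infty$, and the exchange contribution tends to zero by Lemma 5.

If $\lambda=0$, then $\nu(dt)=\frac2\pi\sqrt{t(2-t)}\,dt$, and the lower bound in (5) equals
$$\frac4{3\pi^2}\int_0^2(2-t)^2dt=\frac{32}{9\pi^2}.$$
By Lemma 5, exchange subtracts at most $1/\pi$. The difference is positive because $32>9\pi$. ∎

## 4. Exchange within one shell

For $z\in\mathbb R^3$, let $T_z=\pi^{-3/2}P_n|x-z|^{-2}P_n$. The Riesz formula
$$\int|x-z|^{-2}|y-z|^{-2}dz=\frac{\pi^3}{|x-y|}$$
shows that $\int T_z\otimes T_z\,dz$ is the compression of the Coulomb interaction to $\mathfrak h_n\otimes\mathfrak h_n$. The operator $K=\int T_z^2\,dz$ is rotation invariant. Let $\kappa_j\geq0$ be its value on $\mathfrak h_{nj}$.

**Lemma 6.** *For every $\ell<n$,*
$$\kappa:=\max_j\kappa_j\le Cn^{-3/2}\log n,\qquad K_\le:=\sum_{j\le\ell}2(2j+1)\kappa_j\le Cd^2n^{-2}\log^2n .$$

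*Proof.* Let
$$\omega_{jj'k}=\begin{pmatrix}j&j'&k\\0&0&0\end{pmatrix}^2,$$
which is half the integral of the product of the three Legendre polynomials. It is symmetric in its indices, vanishes unless $|j-j'|\le k\le j+j'$, and satisfies $\sum_k(2k+1)\omega_{jj'k}=1$.

The multipole expansion gives
$$\kappa_j=\sum_{j'<n}\sum_k(2j'+1)\omega_{jj'k}\iint(u_{nj}u_{nj'})(r)\,\frac{r_<^k}{r_>^{k+1}}\,(u_{nj}u_{nj'})(r')\,dr\,dr' .$$
By Schur's test with weight $r^{-1/2}$, the radial kernel has norm at most $4/(2k+1)$ on $L^2(dr)$. Thus
$$\kappa_j\le2\sum_{j'<n}\sum_{k<2n}\frac{(2j'+1)\omega_{jj'k}}{2k+1}(M_j+M_{j'}). \tag{6}$$

Lemma 1(ii) gives three bounds:

- $\max_jM_j\le Cn^{-3/2}$;
- $\sum_j(2j+1)M_j\le C\log n$;
- $M_j\le Cn^{-2}\log n$ for $j\le n/2$.

The first bound and the sum rule for $\omega$ give the estimate for $\kappa$. The second gives $\sum_{j<n}(2j+1)\kappa_j\le C\log^2n$, which proves the estimate for $K_\le$ when $\ell>n/4$.

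Now let $j\le n/4$. The terms of (6) with $j'\le n/2$ contribute at most $Cn^{-2}\log^2n$. In the remaining terms $k>n/4$, so $(2k+1)^{-1}\le4n^{-2}(2k+1)$. Summing over $k$ first, we see that they contribute at most $Cn^{-2}\log n$. Hence $\kappa_j\le Cn^{-2}\log^2n$, which covers $\ell\le n/4$. ∎

## 5. The many-body inequality

Let $\mathsf P$ be the projection onto the ground eigenspace of $H_0$, with eigenvalue $E_0$. Removing the full core identifies its range with $\bigwedge^{2\ell^2+q}(\mathfrak h_n\otimes\mathbb C^2)$.

From now on, one-body operators and traces include spin, and $d\Gamma(T)=\sum_iT(i)$. We suppress the index $z$ and write $\int$ for $\int dz$. By Slater's rules,
$$\mathsf PV\mathsf P=\text{const}+d\Gamma(\varepsilon-\tfrac12K)+\tfrac12\int d\Gamma(T)^2 . \tag{7}$$

Let $P_c,P_o,P_v$ be the projections onto the subshells of shell $n$ with $j<\ell$, $j=\ell$ and $j>\ell$. Define
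$$Q=d\Gamma(P_oTP_o)-\frac q{2d}\operatorname{Tr}(P_oT),\qquad\mathcal Q=\frac12\int Q^2 .$$
The operator $\mathcal Q$ is nonnegative and commutes with $\Pi$. Put
$$\delta=n^{-1/2}\log^2n,\qquad\eta=d^2n^{-5/2}\log^4n .$$

**Proposition 7.** *There is a number $E_*=E_*(N)$ such that, for $Z\ge N^6$, the operator $\mathcal H=Z(H_0-E_0)+V-E_*$ satisfies*
$$\Pi\mathcal H\Pi=\mathcal Q\Pi,\qquad\mathcal H\ge(1-C\delta)\,\mathcal Q\Pi+c\,\frac dn(1-\Pi)-C\eta . \tag{8}$$

*Proof.* **Step 1: normal ordering.** Define
$$\beta=P_cT(P_o+P_v)+P_oTP_v,\qquad B=d\Gamma(\beta),$$
$$R=d\Gamma(P_vTP_v)+d\Gamma(P_cTP_c)-\operatorname{Tr}(P_cT),\qquad Y=Q+R .$$
Then $d\Gamma(T)=t+B+B^*+Y$, where $t=\operatorname{Tr}\big((P_c+\frac q{2d}P_o)T\big)$. Moreover, $\int tT$ is the compression of $\bar\rho*|x|^{-1}$, where $\bar\rho\ge0$ is the radial density of $P_c+\frac q{2d}P_o$.

Direct expansion gives
$$\begin{aligned}(B+B^*+Y)^2={}&(Y+2B)^*(Y+2B)-2B^*B+B^2+B^{*2}\\&+[B,B^*]+[B,Y]+[Y,B^*].\end{aligned}$$
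The commutators are one-body operators, and their integrals are rotation invariant. The last two are strictly triangular with respect to the blocks $c,o,v$, so their integrals vanish by Schur's lemma. Comparing diagonal blocks also gives $0\le\int\beta\beta^*\le K$ and $0\le\int\beta^*\beta\le K$.

After these substitutions, the one-body part of (7) is $d\Gamma(\tilde\varepsilon)$, with
$$\tilde\varepsilon_j=\varepsilon_j+J_j[\bar\rho]+O(\kappa).$$
By Lemma 3, $J_j[\bar\rho]$ is nondecreasing in $j$. Since $\kappa=o(1/n)$, Proposition 2 gives $\tilde\varepsilon_j-\tilde\varepsilon_{j-1}\ge cj/n$.

Choose an orthonormal basis of spin orbitals $\varphi_i$ adapted to the subshells, with annihilation operators $a_i$. Put $\mathsf n_i=a_i^*a_i$ for $i\in v$ and $\mathsf n_i=a_ia_i^*$ for $i\in c$. If $\varphi_i$ lies in subshell $j\ne\ell$, put
$$\lambda_i=|\tilde\varepsilon_j-\tilde\varepsilon_\ell|\ge c\,|j-\ell|(j+\ell+1)/n. \tag{9}$$
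Let $D=\sum_{i\notin o}\lambda_i\mathsf n_i$. At fixed particle number, $D$ differs from $d\Gamma(\tilde\varepsilon)$ by a constant. So for a suitable $E_*$, on $\operatorname{Ran}\mathsf P$,
$$\mathsf PV\mathsf P-E_*=D+\tfrac12\int\Big((Y+2B)^*(Y+2B)-2B^*B+B^2+B^{*2}\Big). \tag{10}$$
The operators $D$, $B$ and $R$ annihilate $\operatorname{Ran}\Pi$. This proves the identity in (8).

**Step 2: relative bounds.** We claim that
$$\int R^2\le C\delta D,\qquad\int B^*B\le C\delta D,\qquad\int BB^*\le C\delta D+K_\le . \tag{11}$$

Let $\mathcal N=\sum_{i\notin o}\mathsf n_i$. By (9), for each $s>0$ at most $Cns$ of the $\lambda_i$ are $\le s$. The $r$th smallest is therefore at least $cr/n$, and so $\mathcal N^2\le CnD$. On $r$ particles, Cauchy–Schwarz gives $d\Gamma(\tau)^2\le r\,d\Gamma(\tau^2)$ for self-adjoint $\tau$. Applying this to the particles in $v$ and to the holes in $c$ gives
$$\int R^2\le2\kappa\mathcal N^2\le Cn\kappa D .$$
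With Lemma 6, this is the first bound.

For the second we weight by excitation energies, as Hainzl, Porta and Rexze [9] do for the Fermi gas. We have
$$B=\sum_{i\in v}a^*(\beta\varphi_i)a_i-\sum_{i\in c}a(P_oT\varphi_i)a_i^* .$$
Since $\|a(f)\|\le\|f\|$,
$$\|B\psi\|^2\le\Big(\sum_{i\notin o}\|T\varphi_i\|\langle\mathsf n_i\rangle_\psi^{1/2}\Big)^2\le\langle D\rangle_\psi\sum_{i\notin o}\frac{\|T\varphi_i\|^2}{\lambda_i}.$$
By (9), the integral of the last sum is at most $Cn\kappa\sum_{j\ne\ell}|j-\ell|^{-1}\le C\delta$.

The third bound follows from the second, because $\int[B,B^*]\le\operatorname{Tr}\int\beta\beta^*\le K_\le$.

**Step 3: a lower bound for (10).** For normalized $\psi$ and $0<\theta<1$, (11) gives
$$\tfrac12\int\|(Q+R+2B)\psi\|^2\ge(1-\theta)\langle\mathcal Q\rangle-C\delta\theta^{-1}\langle D\rangle,$$
$$\Big|\int\langle B^2\rangle\Big|\le\big(C\delta\langle D\rangle\big)^{1/2}\big(C\delta\langle D\rangle+K_\le\big)^{1/2}\le\big(\tfrac14+C\delta\big)\langle D\rangle+C\delta K_\le .$$
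Take $\theta$ to be a large constant multiple of $\delta$. Since $\delta K_\le\le C\eta$, we obtain
$$\mathsf PV\mathsf P-E_*\ge\tfrac12D+(1-C\delta)\mathcal Q-C\eta .$$
On $\operatorname{Ran}\mathsf P$ we have $\mathcal Q\ge\mathcal Q\Pi$ and, by (9), $D\ge c(d/n)(1-\Pi)$. This proves the inequality in (8) on $\operatorname{Ran}\mathsf P$.

**Step 4: finite $Z$.** The gap of $H_0$ above $E_0$ is $g\ge cn^{-3}$. For normalized $\psi\in\operatorname{Ran}\mathsf P$, the virial theorem gives $\sum_i\|\nabla_i\psi\|^2=-2E_0\le2n$. Hardy's inequality, applied to each pair, then yields
$$\|V\mathsf P\|\le N^2\sqrt{2n/N}\le Cn^5 .$$
The identity in (8) shows that $E_*\le Cn^5$ as well.

Since $V\ge0$, every normalized $\psi$ in the form domain satisfies
$$\begin{aligned}\langle\mathcal H\rangle_\psi&\ge\langle V-E_*\rangle_{\mathsf P\psi}+(Zg-E_*)\|\mathsf P^\perp\psi\|^2-2\|V\mathsf P\|\,\|\mathsf P^\perp\psi\|\\&\ge\langle V-E_*\rangle_{\mathsf P\psi}+\big(\tfrac12Zg-E_*\big)\|\mathsf P^\perp\psi\|^2-\frac{2\|V\mathsf P\|^2}{Zg}.\end{aligned}$$
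For $Z\ge N^6$ we have $Zg\ge cn^{15}$. The middle coefficient then exceeds $1$, and the last error is at most $Cn^{-5}\le C\eta$. This proves (8). ∎

## 6. Proof of (a) and (c)

The operator $\mathcal H$ has the same ground states as $H_0+Z^{-1}V$.

Identify $\operatorname{Ran}\Pi$ with $\bigwedge^q(\mathfrak h_{n\ell}\otimes\mathbb C^2)$. On this space $Q=d\Gamma(T^\circ)$, where $T^\circ$ is the traceless part of $P_oTP_o$. The normalized trace of $Q^2$ there is
$$\frac{q(2d-q)}{2d(2d-1)}\operatorname{Tr}\big((T^\circ)^2\big)\le\frac q{2d}\operatorname{Tr}(P_oT^2).$$
The lowest eigenvalue $m_0$ of $\mathcal Q$ on $\operatorname{Ran}\Pi$ is therefore at most $d\kappa$. By (8) and the variational principle, every normalized ground state $\Psi$ satisfies
$$\langle\mathcal Q\rangle_{\Pi\Psi}+\frac dn\|(1-\Pi)\Psi\|^2\le C(d\kappa+\eta)\le C\,\frac dn\,\alpha_N . \tag{12}$$

**Part (a).** The norm estimate is contained in (12). All of $\operatorname{Ran}\Pi$ has parity $(-1)^{q\ell}$. A ground state of the opposite parity would have $\Pi\Psi=0$, which contradicts (12) for large $N$. ∎

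Let $C_{k\mu}$ be the compression to $\mathfrak h_{n\ell}$ of multiplication by $\sqrt{4\pi/(2k+1)}\,Y_{k\mu}$, with real spherical harmonics $Y_{k\mu}$. It vanishes unless $k$ is even and $k\le2\ell$, and it is traceless for $k>0$. The Coulomb interaction in the subshell is $\sum_{k,\mu}F^kC_{k\mu}\otimes C_{k\mu}$, where
$$F^k=\iint u_{n\ell}(r)^2\,\frac{r_<^k}{r_>^{k+1}}\,u_{n\ell}(r')^2\,dr\,dr' .$$
Taking traceless parts in both factors gives
$$\mathcal Q=\frac12\sum_{k=2,4,\dots,2\ell}F^k\sum_\mu d\Gamma(C_{k\mu})^2\quad\text{on }\operatorname{Ran}\Pi. \tag{13}$$

**Part (c).** We show that Hund's state has too large a quadrupole moment. The case $\ell=0$ is trivial, so let $\ell\ge1$.

Suppose that $(L_H,S_H)$ occurs in the ground eigenspace. Then some normalized ground state $\Psi$ has $(L_3,S_3)=(L_H,S_H)$. Its projection $\Pi\Psi$ is a multiple of $\Phi_H$, and $\|\Pi\Psi\|^2\ge\frac12$ by (a). So (12) gives $\langle\mathcal Q\rangle_{\Phi_H}\le C\alpha_N$.

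By (1) and Markov's inequality, at least half of the mass of $u_{n\ell}^2$ lies in $[n^2/4,6n^2]$. Hence $F^2\ge cn^{-2}$, uniformly in $\ell$.

On the orbital with magnetic number $m$, the operator $C_{20}$ has eigenvalue $(\ell(\ell+1)-3m^2)/(d^2-4)$. Put $q'=q$ if $q\le d$, and $q'=q-d$ otherwise. Summing over $m=\ell,\dots,\ell-q'+1$ gives
$$|\langle d\Gamma(C_{20})\rangle_{\Phi_H}|=\frac{q'(d-q')|d-2q'|}{2(d^2-4)}\ge c\operatorname{dist}\big(q,\tfrac d2\mathbb Z\big).$$
Keeping only the term $(k,\mu)=(2,0)$ in (13), we get
$$\operatorname{dist}\big(q,\tfrac d2\mathbb Z\big)^2\le Cn^2\alpha_N\le CN^{1/2}\log^4N .$$

The integers $N\le M$ involve $O(M^{2/3})$ pairs $(n,\ell)$. Each pair admits $O(M^{1/4}\log^2M)$ such values of $q$. This gives the stated count. ∎

## 7. Proof of (b) and (d)

We use the following observation.

$(\ast)$ *Let $\Pi'$ be the projection onto a single term, and suppose that $\|(1-\Pi')P_{\rm gs}\|<1$. Then the ground eigenspace is a single term of the same type, and $\|P_{\rm gs}-\Pi'\|=\|(1-\Pi')P_{\rm gs}\|$.*

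Indeed, $\Pi'$ is an injective intertwiner from the ground eigenspace into an irreducible representation, so it is an isomorphism. The norm identity holds for any two orthogonal projections of equal finite rank.

If $q\in\{1,2d-1,2d\}$, then $\Pi=\Pi_H$, and (b) follows from (a) and $(\ast)$. This includes $\ell=0$. Only finitely many pairs $(\ell,q)$ remain.

### 7.1 A limiting matrix for each column

Fix $(\ell,q)$. We have
$$n^2F^k=\iint t_<\,(t_</t_>)^k\,\mu_{n\ell}(dt)\,\mu_{n\ell}(dt').$$
The integrand is continuous. Its square is at most $tt'$, which has mean $1$, so it is uniformly integrable. Lemma 1(i), with $t=2\sin^2\theta$, gives
$$n^2F^k\to\frac{16}{\pi^2}I_k,\qquad I_k=\iint_{0<\phi<\theta<\pi/2}\frac{\sin^{2k+2}\phi}{\sin^{2k}\theta}\,d\phi\,d\theta .$$

Let $I_k'$ be the same integral with numerator $\sin^{2k}\phi$. For $k\ge1$, the reduction formulas for powers of the sine give
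$$(2k+2)I_k=(2k+1)I_k'-\tfrac12,\qquad(2k-1)I_k'=(2k-2)I_{k-1}+\tfrac12 .$$
By induction,
$$I_k=\frac{2k+1}{2k(k+1)}\sum_{i=1}^k\frac i{4i^2-1}. \tag{14}$$

Let $\tau_{k\mu}$ be the $d\times d$ matrix $C_{k\mu}$, normalized to Hilbert–Schmidt norm $1$. Put
$$X_k=\frac d{2k+1}\sum_\mu d\Gamma(\tau_{k\mu})^2\ge0 .$$
Since $\sum_\mu C_{k\mu}^2=d\,\omega_{\ell\ell k}$, equation (13) gives
$$n^2\mathcal Q\to\frac8{\pi^2}G,\qquad G=\sum_{k=2,4,\dots,2\ell}g_kX_k,\qquad g_k=d\,\omega_{\ell\ell k}I_k>0 .$$

**Lemma 8.** *Suppose that the lowest eigenspace of $G$, with projection $\Pi'$, is a term occurring only once in $\operatorname{Ran}\Pi$. Then for large $n$ and $Z\ge N^6$, the ground eigenspace is a single term of that type, and $\|P_{\rm gs}-\Pi'\|^2\le C\alpha_N$. Here the constants may depend on $\ell$.*

*Proof.* By Schur's lemma, $\mathcal Q$ is a scalar on $\operatorname{Ran}\Pi'$. By the convergence above, for large $n$ this scalar is $m_0=O(n^{-2})$, and all other eigenvalues on $\operatorname{Ran}\Pi$ exceed it by at least $cn^{-2}$. So (8) gives
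$$\mathcal H\ge m_0+cn^{-2}(1-\Pi')-Cn^{-2}\alpha_N .$$
The ground energy of $\mathcal H$ is at most $m_0$. Hence $\|(1-\Pi')P_{\rm gs}\|^2\le C\alpha_N$, and $(\ast)$ applies. ∎

### 7.2 Pair energies

We use Racah's formula [10]. For even $k$, the operator $\frac d{2k+1}\sum_\mu\tau_{k\mu}\otimes\tau_{k\mu}$ acts on pairs of total angular momentum $L$ as the number
$$R_k(L)=(-1)^Ld\begin{Bmatrix}\ell&\ell&L\\\ell&\ell&k\end{Bmatrix}=\sum_{i=0}^{\min(k,L)}(-1)^i\frac{\binom ki\binom{k+i}i\binom Li\binom{L+i}i}{\binom{2\ell}i\binom{2\ell+1+i}i}.$$
Pairs with even $L$ are spin singlets, and pairs with odd $L$ are triplets. Writing $L_{ij}$ for the angular momentum of the pair $(i,j)$, we have
$$G=qv_0+2\sum_{i<j}v_{L_{ij}},\qquad v_L=\sum_kg_kR_k(L). \tag{15}$$

These numbers are rational. The table follows by substitution in (14) and (15). Its last two columns are in units of $10^{-3}$, with errors below $0.1$.

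| $\ell$ | $d\,\omega_{\ell\ell k}$, $k=2,4,\dots$ | $g_2,g_4,\dots$ | $v_0,v_1,\dots,v_{2\ell}$ |
|---|---|---|---|
| 2 | $\frac27,\frac27$ | 55.6, 39.6 | 95.1, 1.4, −0.6, −34.6, 16.2 |
| 3 | $\frac4{15},\frac2{11},\frac{100}{429}$ | 51.9, 25.2, 25.6 | 102.6, 23.9, 14.5, −17.1, −12.4, −28.3, 22.8 |
| 5 | $\frac{10}{39},\frac2{13},\frac{80}{663},\frac{490}{4199},\frac{756}{4199}$ | 49.9, 21.3, 13.2, 10.7, 14.2 | 109.3, 49.0, 37.1, 10.1, 3.8, −12.8, −13.1, −23.2, −13.8, −17.3, 32.3 |

**Part (d).** For $q=2$, each $L$ occurs once and $G=2(v_0+v_L)$. For $\ell=5$, the unique minimum is at $L=7$, which is a triplet. Lemma 8 proves (d). ∎

### 7.3 The $p$, $d$ and $f$ blocks

It remains to show that Hund's term is the lowest eigenspace of $G$ for $1\le\ell\le3$.

In a real basis, the matrices $\tau_{k\mu}$ with $k>0$ are real, symmetric and traceless. Particle–hole conjugation therefore changes the sign of each $d\Gamma(\tau_{k\mu})$, and preserves $G$, $L$ and $S$. So we may assume $2\le q\le d$.

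**Maximal spin.** For $S=q/2$, the orbital space is $\bigwedge^q\mathfrak h_{n\ell}$. Particle–hole conjugation in this space replaces $q$ by $\bar q=\min(q,d-q)\le3$.

- If $\bar q=0$ or $1$, there is only one term, with $G=0$ or $G=v_0$ respectively.
- If $\bar q=2$, the table shows that the unique minimum over odd $L$ is at $L_H=2\ell-1$. Its value is $2(v_0+v_{2\ell-1})$.
- If $\bar q=3$, then $\ell=3$, and we argue as follows.

For $L=1,3,5$, the table gives
$$v_L\ge v_3-\tfrac1{18}(v_3-v_5)\big(L(L+1)-12\big),$$
with equality for $L=3,5$. For three particles with $\ell=3$, the sum $\sum_{i<j}(L_{ij}(L_{ij}+1)-12)$ equals the total $L(L+1)$. Hence
$$G\ge3v_0+6v_3-\tfrac19(v_3-v_5)L(L+1).$$
Equality holds for the determinant with magnetic numbers $3,2,1$, because none of its pairs has a component with $L_{ij}=1$. Since $v_3>v_5$, the unique minimum is at the largest value, $L_H=6$.

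**Lower spin.** The matrices $\tau_{k\mu}$ with $k=0,2,\dots,2\ell$ form an orthonormal basis of the real symmetric $d\times d$ matrices. Let $\mathsf F$ be the exchange of two orbital variables, and let $\mathsf P_0$ be the projection onto pair angular momentum zero. Completeness gives
$$\sum\tau_{k\mu}^2=\tfrac12(d+1),\qquad\sum\tau_{k\mu}\otimes\tau_{k\mu}=\tfrac12(\mathsf F+d\,\mathsf P_0).$$
Also $\sum_{i<j}\mathsf F_{ij}=2n_s-\binom q2$, where
$$n_s=\tfrac12\big[\tfrac q2(\tfrac q2+1)-S(S+1)\big]$$
is the number of singlet pairs. Removing the term $k=0$, we obtain
$$\sum_{k\ge2}(2k+1)X_k=\tfrac12(d+2)q(d-q)+2d\,n_s+d^2\sum_{i<j}\mathsf P_0(i,j). \tag{16}$$

The last two terms vanish at maximal spin, whereas $n_s\ge q/2$ at lower spin. For $\ell=1$ the left side is a positive multiple of $G$, so this settles the $p$ block.

For $\ell=2,3$, the smallest ratio $g_k/(2k+1)$ occurs at $k=2\ell$. At lower spin, (16) therefore gives
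$$G\ge\frac{g_{2\ell}}{4\ell+1}\Big(\tfrac12(d+2)q(d-q)+dq\Big). \tag{17}$$

For $\ell=3$ and $q=2,3$ we use (15) instead. The smallest singlet pair energy is $v_4$, and the smallest triplet pair energy is $v_5$. At lower spin this gives $G\ge2(v_0+v_4)$ for $q=2$. For $q=3$, where $n_s=3/2$, it gives $G\ge3(v_0+v_4+v_5)$.

The resulting bounds, in units of $10^{-3}$, are:

| $(\ell,q)$ | (2,2) | (2,3) | (2,4) | (3,2) | (3,3) | (3,4) | (3,5) | (3,6) |
|---|---|---|---|---|---|---|---|---|
| $G$ on Hund's term is below | 122 | 122 | 96 | 150 | 155 | 155 | 150 | 103 |
| $G$ at lower spin is above | 135 | 157 | 149 | 179 | 184 | 160 | 156 | 135 |

For $q=d$, Hund's term has $G=0$, and the bound (17) is positive.

In every case, Hund's term is the lowest eigenspace of $G$. Lemma 8 proves (b), and the theorem follows. ∎

The argument for $q=d$ works for every $\ell$. So the conclusion of (b) also holds for every half-filled subshell, with $N_*$ and $C$ depending on $\ell$.

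## References

1. G. Friesecke and B. D. Goddard, *Explicit large nuclear charge limit of electronic ground states for Li, Be, B, C, N, O, F, Ne and basic aspects of the periodic table*, SIAM J. Math. Anal. 41 (2009), 631; arXiv:0807.0628.
2. D. Layzer, *On a screening theory of atomic spectra*, Ann. Phys. 8 (1959), 271.
3. J. D. Morgan III and W. Kutzelnigg, *Hund's rules, the alternating rule, and symmetry holes*, J. Phys. Chem. 97 (1993), 2425.
4. A. Bjerg, S. Fournais, P. Hearnshaw and J. P. Solovej, *The angular momentum distribution of electrons in large atoms and its deviation from Madelung's rule*, arXiv:2506.14227.
5. *NIST Digital Library of Mathematical Functions*.
6. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.
7. B. Baumgartner, H. Grosse and A. Martin, *The Laplacian of the potential and the order of energy levels*, Phys. Lett. B 146 (1984), 363.
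8. O. J. Heilmann and E. H. Lieb, *Electron density near the nucleus of a large atom*, Phys. Rev. A 52 (1995), 3628.
9. C. Hainzl, M. Porta and F. Rexze, *On the correlation energy of interacting fermionic systems in the mean-field regime*, Commun. Math. Phys. 374 (2020), 485.
10. G. Racah, *Theory of complex spectra. II*, Phys. Rev. 62 (1942), 438.
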